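# A short self-contained proof of the classification of topological attractors of contracting Lorenz maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandão proved that a non-flat contracting Lorenz map without periodic attractors has a unique topological attractor, and he classified it. We give an elementary proof. It does not use the no-wandering-interval theorem for smooth interval maps, any Koebe principle, or the structure theory of Cherry maps. It works for $C^2$ maps throughout; negative Schwarzian derivative is needed only for the companion statement on periodic attractors.

## 1. Introduction

### Definitions

Throughout, $f:[0,1]\setminus\{c\}\to[0,1]$ is a *$C^2$ non-flat contracting Lorenz map*. This means that $0<c<1$, that $f$ fixes $0$ and $1$, that no iterate is the identity on an interval, and that
$$f(x)=v_--\varphi_-(c-x)^{\gamma_-}\quad(x<c),\qquad f(x)=v_++\varphi_+(x-c)^{\gamma_+}\quad(x>c).$$
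Here $\gamma_\pm>1$, and $\varphi_-,\varphi_+$ are increasing $C^2$ diffeomorphisms defined on $[0,c]$ and $[0,1-c]$, with $\varphi_\pm(0)=0$.

Write $f(S)=f(S\setminus\{c\})$ and $O(S)=\bigcup_{n\ge0}f^n(S)$. The iterate $f^n$ is *defined* on an interval $S$ if $S,\dots,f^{n-1}(S)$ miss $c$. It is then an increasing diffeomorphism onto its image. With $f^n(c\pm)$ denoting one-sided limits, put
$$C=\bigcup_{n\ge0}f^{-n}(c),\qquad X=[0,1]\setminus C,\qquad P=\overline{\{f^n(c\pm):n\ge0\}},\qquad B_\varepsilon=(c-\varepsilon,c+\varepsilon).$$
Periodic points belong to $X$. The orbit of a point of $C$ is continued along either critical orbit. As in [B], when forming the $\alpha$-limit set $\alpha(x)$ we count $c$ as a preimage of $v_-$ and $v_+$.

The remaining terminology also follows [B].

- The *basin* of a compact set $A$ is $\beta(A)=\{x:\omega(x)\subset A\}$. The set $A$ is a *topological attractor*, in Milnor's sense, if $\beta(A)$ is residual in some open set, and so is $\beta(A)\setminus\beta(A')$ for each closed forward invariant $A'\subsetneq A$.
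- Suppose an iterate is defined on an open interval $S$, maps $S$ into itself, and makes all its points converge to one endpoint. Their common finite $\omega$-limit set is a *periodic attractor*. This covers attracting periodic orbits, possibly one-sided, and super-attractors.
- A *wandering interval* is an open interval on which all iterates are defined, whose images are pairwise disjoint, and which is not attracted to a periodic attractor.
- $J=(a,b)\ni c$ is a *renormalization interval* if its first return map has just two branches, $f^l$ on $(a,c)$ and $f^r$ on $(c,b)$, with $f^l(a)=a$ and $f^r(b)=b$. We count $(0,1)$ as one. The *nice trapping region* $N_J$ is the union of those components of the open set $\bigcup_{n\ge0}f^{-n}(J)$ that meet $O(J)$.
- $f$ is a *Cherry map* if the first return map to some interval around $c$ is conjugate to a gap map with irrational rotation number. A *gap map* is a continuous injection of a circle minus a point into the circle.
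- A compact invariant set is *chaotic* if it is transitive, has dense periodic points and positive entropy, and for some $\lambda>0$ has a dense subset of points with Lyapunov exponent greater than $\lambda$.

### Statements

**Theorem 1.** *Suppose $f$ has no periodic attractor. Then $f$ has a unique topological attractor $A$, and $\omega(x)=A$ for a residual set of $x\in[0,1]$. There is a transitive compact set $\Lambda\supset A$ for which exactly one of the following holds.*

1. *(Cherry.) $f$ is a Cherry map. The set $A=\Lambda=P=\omega(c\pm)$ is minimal, and $\omega(x)=P$ on an open dense set containing $c$.*
2. *(Solenoid.) $f$ has infinitely many renormalization intervals $J$, and they are nested. The set $A=\Lambda=P$ is minimal and lies in every $N_J$. Moreover, $\omega(x)=P$ whenever $c\in\omega(x)$.*
3. *(Cycle of intervals.) $A=\Lambda$ is a chaotic finite union of nondegenerate closed intervals.*
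4. *(Cantor set.) $A=P$, and $\Lambda$ is a chaotic Cantor set. There is a forward invariant finite union of open intervals $U\ni c$, with $\Lambda\subset\overline U$, such that every component of $U\setminus\Lambda$ is a wandering interval.*

*Finally, $f$ has no wandering interval if and only if $\alpha(x)=[0,1]$ for all $x\in\Lambda$.*

Call a periodic attractor *essential* if it attracts a one-sided neighbourhood of $c$.

**Theorem 2.** *Let $f$ be $C^3$ with negative Schwarzian derivative. Every periodic attractor other than $\{0\}$ and $\{1\}$ is essential. Suppose $f$ has a periodic attractor, and neither $\{0\}$ nor $\{1\}$ is an inessential one. Then $f$ has one or two periodic attractors, and the interiors of their basins have dense union.*

These are Theorems A–D of [B], in the lettering of the arXiv version. Two points of wording need comment.

*Case 4.* Theorem B of [B] calls $\Lambda$ the attractor, while Theorem D gives that name to $A$. The text between them notes that $\Lambda$ may properly contain a set with residual basin. As in [B], we prove that $\Lambda$ is transitive and chaotic with residual basin, and we take its gaps inside $U$. We do not claim that $A=\Lambda$ in this case, which conjecturally never occurs [MM, Conjecture 1.14].

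*Theorem 2.* We take interiors because the basin of a one-sided attractor need not be open. The condition on the endpoints holds if $0$ and $1$ repel, or if they are the only fixed points. It is tacit in the arXiv version of [B], and it cannot be dropped. To see this, take $c=\frac12$ and
$$f(x)=0.99\left(\tfrac x2+4x^2-6x^3\right)\ \ (x<c),\qquad f(x)=1-f(1-x)\ \ (x>c).$$
On the left, $f'(x)=0.495(1-2x)(1+18x)$, so $f$ is non-flat with negative Schwarzian derivative. The point $0$ attracts, and $(0.4,0.5)$ is mapped into itself. By symmetry there are four periodic attractors.

### Previous proofs

Brandão's 25-page paper rests on the fact that a wandering interval accumulates on $c$ from both sides. He proves this by modifying $f$ into a smooth multimodal map and applying the deep theorem that such maps have no wandering intervals [MS, Chapter IV, Theorem A]. The same device appears in [MM] and [MW]. He also uses the Koebe principle and the characterization of Cherry maps in [GT]. For $A=P$ in case 4 he assumes negative Schwarzian derivative.

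Brandão, Palis and Pinheiro [BPP1, Proposition 6] showed for $C^2$ maps that a wandering interval accumulates only on $P$. They use nice intervals and the Koebe estimate of van Strien and Vargas [SV]. Pinheiro [P] combined this with his theory of Baire ergodicity to prove finiteness of non-periodic topological attractors for piecewise $C^2$ maps. Together with two-sided accumulation, this is the shortest earlier route to uniqueness that I know. It still needs [MS] and [SV], and it does not give the classification above. For metric attractors see [KS] and [BPP2].

### What is new

The contribution is the proof; the $C^2$ statement also follows by combining [B] and [BPP1]. There are three simplifications.

- Both facts about wandering intervals come directly from one calculus inequality (Section 2). The key point is that $f$ preserves orientation and its left branch is concave up to a diffeomorphism. This replaces both the no-wandering-interval theorem and the Koebe principle.
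- The Cherry and solenoidal cases are treated together. Both have arbitrarily short intervals that return to themselves with two branches (Section 5).
- In the remaining case, all small neighbourhoods of $c$ have the same forward orbit, and the chaotic properties follow from that (Section 6).

The only outside facts used are Baire's theorem, the existence of the rotation number, the entropy of the full shift, and the chain rule for the Schwarzian derivative.

Several ingredients are classical. Section 2 is a cross-ratio form of the Denjoy–Schwartz argument, and error terms involving only the inner interval also occur in [SV]. The induction in Section 5 is the Euclidean algorithm for circle maps. Obtaining a renormalization from a completely invariant set is an idea found in [D] and [B]. Section 6 uses the usual homoclinic construction, and Section 8 uses Singer's argument [S].

## 2. Wandering intervals

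For $I=(x,y)$ and $T=(a,b)$ with $a<x<y<b$, put
$$\rho^-(I,T)=\log\frac{y-a}{x-a},\qquad \rho^+(I,T)=\log\frac{b-x}{b-y},\qquad \rho=\rho^-+\rho^+ .$$
Thus $\rho^+>\log2$ means that the right component of $T\setminus\overline I$ is shorter than $I$. The same holds for $\rho^-$ and the left component.

**Lemma 3.** *There are constants $M$ and, for each $\varepsilon>0$, $M_\varepsilon$ such that whenever $c\notin T$:*

(a) $\rho(fI,fT)\ge\rho(I,T)-M|I|$;

(b) $\rho^+(fI,fT)\ge\rho^+(I,T)-M_\varepsilon|I|$, *provided $I$ misses $(c,c+\varepsilon)$.*

*Proof.* For an increasing map $h$, let $h[z,b]=\int_0^1h'(b+t(z-b))\,dt$ be its mean slope on $[z,b]$. Then
$$\rho^+(hI,hT)-\rho^+(I,T)=\log h[x,b]-\log h[y,b].\tag{1}$$
If $h$ is a $C^2$ diffeomorphism on a compact interval, then $h[z,b]$ is bounded away from zero and Lipschitz in $z$, uniformly in $b$. So $h$ changes $\rho^+$, and likewise $\rho^-$, by at most a constant times $|I|$. Since $\rho^+$ does not involve $a$, this proves (b) when $I\subset[c+\varepsilon,1]$.

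Up to translation, each branch of $f$ is such a diffeomorphism followed by a power map. The power map is $-|z|^\gamma$, $z\le0$, on the left and $z^\gamma$, $z\ge0$, on the right. The first is concave, so for it the right side of (1) is nonnegative. This completes (b).

For (a), by reflection it suffices to check that $h(z)=z^\gamma$ does not decrease $\rho$. Differentiating $\log\frac{z^\gamma-a^\gamma}{b^\gamma-z^\gamma}$ gives
$$\rho(hI,hT)=\int_x^y\frac\gamma2\left[\coth\Big(\frac\gamma2\log\frac za\Big)+\coth\Big(\frac\gamma2\log\frac bz\Big)\right]\frac{dz}z,$$
with $\coth\infty=1$ if $a=0$. This increases with $\gamma$, because $t\coth t$ increases for $t>0$. At $\gamma=1$ it equals $\rho(I,T)$. ∎

Let $K=\overline C$, and call the components of $(0,1)\setminus K$ *gaps*. An open interval that meets $K$ meets $C$, so some iterate maps it onto a neighbourhood of $c$. Since $f$ is a local homeomorphism and $f^{-1}(C)=C\setminus\{c\}$,
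$$x\in K\iff f(x)\in K\qquad(x\ne c).\tag{2}$$
So the image $f^n(G)$ of a gap $G$ lies in a gap $G_n$. It also follows that a gap which does not have $c$ as an endpoint is mapped *onto* a gap. Call $G$ *wandering* if the $G_n$ are all distinct.

**Lemma 4.** *The images of a wandering gap $G$ accumulate on $c$ from both sides, and $\omega(z)=P$ for all $z\in G$.*

*Proof.* The $G_n$ are disjoint, so $\sum|G_n|\le1$. None has $0$ or $1$ as an endpoint, since these points are fixed. At most two have $c$ as an endpoint. Replacing $G$ by a later $G_n$, we may assume that none does. Then $G_n=f^n(G)$, and the endpoints of $G$ lie in $K\setminus C$.

Let $T_n\subset(0,1)$ be the largest open interval containing $\overline G$ on which $f^n$ is defined. The endpoints of $G$ are limits of points of $C$. Hence $T_n$ shrinks to $\overline G$, and
$$\rho^\pm(G,T_n)\to\infty.\tag{3}$$
Write $f^n(T_n)=(a_n,b_n)$. For large $n$, each endpoint of $T_n$ hits $c$ before time $n$. So $a_n$ has the form $f^j(c+)$, and $b_n$ has the form $f^k(c-)$.

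Suppose that all $G_n$ miss $(c,c+\varepsilon)$. Applying Lemma 3(b) $n$ times gives
$$\rho^+(G_n,f^nT_n)\ge\rho^+(G,T_n)-M_\varepsilon\to\infty .$$
Hence $\operatorname{dist}(G_n,b_n)\to0$.

The right endpoint of $T_n$ moves infinitely often. So for infinitely many $n$, the point $c$ lies strictly between $G_n$ and $b_n$. Along these $n$, the intervals $G_n$ tend to $c$ from the left, and $b_n$ tends to $c$ from the right. The first fact implies that the images of $G$ accumulate on every point $f^k(c-)$. The second implies that one of these points lies in $(c,c+\varepsilon)$. This is a contradiction.

By symmetry, the $G_n$ accumulate on $c$ from both sides. Therefore $\omega(z)\supset P$.

Finally, Lemma 3(a) and (3) give $\rho(G_n,f^nT_n)\ge\rho(G,T_n)-M\to\infty$. So for large $n$, one of the points $a_n,b_n\in P$ is within $|G_n|$ of $G_n$. Therefore $\omega(z)\subset P$. ∎

We also need an elementary observation.

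**Lemma 5.** *If an iterate $g=f^n$, $n\ge1$, is defined on an open interval $I$ and $g(I)\subset I$, then the interiors of the basins of periodic attractors cover a dense subset of $I$.*

*Proof.* The set $\{x\in I:g(x)\neq x\}$ is open and dense in $I$. Each of its components is mapped into itself, and all points of that component converge monotonically to the same endpoint. ∎

## 3. Existence and uniqueness of the attractor

**In Sections 3–7, $f$ has no periodic attractor.**

**Lemma 6.**

(a) *No iterate defined on an open interval maps it into itself. Every gap is wandering, and the wandering intervals are exactly the open subintervals of gaps.*

(b) *The critical values $v_\pm$ lie in $X$. So $f^n(c\pm)\ne c$ for $n\ge1$.*

(c) *The orbit of every open interval meets every neighbourhood of $c$.*

(d) *$C$ accumulates on $c$ from both sides. Hence $K$ is perfect.*

(e) *If there is a gap, then $K$ is nowhere dense.*

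*Proof.* Part (a) follows from Lemma 5.

If $v_-\in C$, then $f^n(c-)=c$ for some $n\ge1$. Since $(f^n)'(c-)=0$, this iterate maps some $(c-\delta,c)$ into itself, contrary to (a). The same applies to $v_+$, which proves (b).

An open interval either meets $K$ or lies in a gap, so Lemma 4 gives (c).

If a gap had $c$ as an endpoint, its images would return to it by Lemma 4, and it would not be wandering. This gives (d).

If $K$ contains an interval, then by (2) it contains a neighbourhood of $c$. Lemma 4 then excludes gaps, which gives (e). ∎

**Proposition 7.** *There is a compact set $A\ni c$ with $\omega(x)=A$ for a residual set of $x$. It is the only topological attractor. If there is a gap, then $A=P$. Otherwise $A=\bigcap_{\varepsilon>0}\overline{O(B_\varepsilon)}$.*

*Proof.* If there is a gap, then $\omega(x)=P$ on an open dense set, by Lemmas 4 and 6(e).

Otherwise define $A$ by the displayed intersection, and let $V$ be an open set meeting $A$. The orbit of every open interval contains some $O(B_\varepsilon)$, and so meets $V$. Hence $\bigcup_{n\ge N}f^{-n}(V)$ is open and dense for every $N$. Let $V$ run through the members of a countable base that meet $A$. Baire's theorem gives $\omega(x)\supset A$ for a residual set of $x\in X$. Such an orbit enters every $B_\varepsilon$, because $c\in A$. So also $\omega(x)\subset A$.

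In both cases $A$ is forward invariant. A compact set has residual basin if it contains $A$, and meagre basin otherwise. So $A$ is a topological attractor and there is no other. ∎

## 4. Traps

A *trap* is an interval $J=(a,b)\ni c$ together with iterates $L=f^l$ and $R=f^r$, $l,r\ge1$. These must be defined on the *halves* $(a,c)$ and $(c,b)$ respectively, and must map them into $J$. We do not require $l$ and $r$ to be first return times.

The orbit of a trap is a finite union of intervals:
$$O(J)=\{c\}\cup\bigcup_{0\le i<l}f^i((a,c))\cup\bigcup_{0\le i<r}f^i((c,b)).\tag{4}$$
Every point of $O(J)$ has an iterate in $J$. By continuity, every point of $X\cap\overline{O(J)}$ has an iterate in $\overline J$.

**Lemma 8.**

(a) *In a trap, $L(x)>x$, $R(x)<x$ and $R(c+)<c<L(c-)$. The* core *$J^*=(R(c+),L(c-))\subset J$ is a trap with the same $L$ and $R$.*

(b) *Every orbit in $X$ that enters $J$ visits both halves of $J^*$.*

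(c) *If $W\subset(0,1)$ is open, forward invariant and contains $c$, then the component of $c$ in $W$ is a trap whose $l$ and $r$ are first return times.*

*Proof.* (a) If $L(x)\le x$, then $L$ maps $(a,x)$ into itself. If $L(c-)\le c$, it maps $(a,c)$ into itself. Both contradict Lemma 6(a). The same argument applies to $R$, and the claim about the core follows.

(b) An $L$-orbit that stayed in $(a,c)$ would increase to a fixed point of $L$ in $(a,c]$, contrary to (a). So it crosses $c$ and lands in $(c,L(c-))$. The same argument applies to $R$.

(c) Let $J=(a,b)$ be the component. By Lemma 6(c) there is a least $l\ge1$ such that $f^l((a,c))$ meets $J$. The earlier images miss $c$. So this image is an interval in $W$, and it lies in $J$. The right half is treated in the same way. ∎

**Lemma 9.** *The renormalization intervals are nested. If there are infinitely many, their lengths tend to zero.*

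*Proof.* Let $J=(a,b)$ and $J'=(a',b')$ be distinct renormalization intervals. One contains an endpoint of the other; by symmetry, say $a'\in J$. The periodic orbit of $a'$ avoids $J'$, but it visits $(c,b)$ by Lemma 8(b). So $b'<b$, and $\overline{J'}\subset J$. The left return times $l,l'$ differ, because $f^l(a')>a'=f^{l'}(a')$.

Given $\delta>0$, Lemma 6(d) provides a point of $(c-\delta,c)$ that hits $c$, say at time $k$. If $a\le c-\delta$, then $l\le k$. So at most $k$ renormalization intervals have $a\le c-\delta$. The same argument applies on the right. ∎

Exactly one of the following therefore holds.

- **(I)** There is a smallest renormalization interval $J_0$, and it contains no periodic point.
- **(II)** There are infinitely many renormalization intervals.
- **(III)** There is a smallest renormalization interval $J_0$, and it contains a periodic point.

## 5. Short traps: the solenoidal and Cherry cases

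**Proposition 10.** *Suppose there are arbitrarily short traps. Then $P$ is minimal and accumulates on $c$, and $\omega(x)=P$ whenever $c\in\omega(x)$. In particular $A=P=\omega(c\pm)$.*

*Proof.* Let $Z=\bigcap_J\overline{O(J)}$, the intersection being over all traps. Let $Y=\{x\in X:c\in\omega(x)\}$.

An orbit in $Y$ enters every trap and visits both halves of it. So it accumulates on $c$ from both sides, and
$$P\subset\omega(x)\subset Z\qquad(x\in Y).\tag{5}$$
Conversely, a point of $Z\cap X$ has an iterate in the closure of every trap, so $Z\cap X\subset Y$. Hence $Z$ contains no periodic point, and in particular neither $0$ nor $1$. Also $v_\pm\in Z\cap X\subset Y$, so $P$ accumulates on $c$ from both sides.

Suppose that $x\in Y$ and $\omega(x)\not\subset P$. Then the orbit of $x$ avoids $P$. Let $S_n$ be the component of $(0,1)\setminus P$ containing $f^n(x)$. Some component $T$ occurs infinitely often among the $S_n$. The interval $f(S_n)$ has its endpoints in $P\cup\{0,1\}$, so
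$$f(S_n)\supset S_{n+1}.$$
Every trap $J$ contains some $S_n$, because $c\in\omega(x)$ and $P$ meets both halves of $J$. Hence $T\subset O(J)$ for every trap, and $\overline T\subset Z$.

Since $T$ occurs twice, some $f^k$ has an increasing inverse branch $T\to T$. Its continuous extension to $\overline T$ has a fixed point $q$. Thus $f^k(q+)=q$ or $f^k(q-)=q$. If $q\in C$, this gives $f^k(c+)=c$ or $f^k(c-)=c$, contrary to Lemma 6(b). So $q$ is a periodic point in $Z$, which is also impossible.

With (5), this proves $\omega(x)=P$ for all $x\in Y$. That includes $v_\pm$, and hence covers the points of $C$. It also includes all of $P\cap X\subset Z\cap X$. So $P$ is minimal. ∎

### Case (II) gives conclusion 2

By Lemma 9, Proposition 10 applies. Let $J$ be a renormalization interval and $z\in P$. By minimality, $z$ lies in the open set $\bigcup_nf^{-n}(J)$. By (5), $z\in\overline{O(J)}$, so the component of $z$ in that open set meets $O(J)$. Hence $z\in N_J$. ∎

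### Case (I) gives conclusion 1

Call a trap *tight* if it equals its core. Let $J=(a,b)\subset J_0$ be a tight trap. Its endpoints lie on the critical orbits, hence in $X$. Put $s=f^l(a)$ and $t=f^r(b)$. These points differ from $c$, and
$$L((a,c))=(s,b),\qquad R((c,b))=(a,t).$$

*The points $s$ and $t$ lie on the same side of $c$.* If $t<c<s$, then $R\circ L$ maps $(a,c)$ into itself, contrary to Lemma 6(a). If $s<c<t$, there are $a<z<z'<c$ with $L(z)=c$ and $R(L(z'))=c$. Then $R\circ L$ maps $(z,z')$ onto $(a,c)$. So it has a fixed point, contrary to (I).

*Inductive step.* If $s,t<c$, then $J'=(s,b)$ is a tight trap with branches $L$ and $R'=L\circ R$. Its corresponding points are $s'=L(s)$ and $t'=L(t)$. If $s,t>c$, then $J'=(a,t)$ is a tight trap with branches $L'=R\circ L$ and $R$. In that case $s'=R(s)$ and $t'=R(t)$.

Starting from $J_0^*$, we obtain an infinite nested sequence of tight traps.

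*These traps shrink to $c$.* Along the sequence, $l$ and $r$ are nondecreasing and $l+r\to\infty$. Say $r\to\infty$. As $f^r$ is defined on $(c,b)$, Lemma 6(d) gives $b\to c$. Since $b=f^l(c-)>c$, this forces $l\to\infty$. Hence $a\to c$ as well.

So Proposition 10 applies. Each trap in the sequence contains a half of the preceding one. By Lemma 8(b), an orbit in $X$ that enters $J_0$ enters all of them. Thus $\omega(x)=P$ on $\bigcup_nf^{-n}(J_0)$. This set is open, contains $c$, and is dense by Lemma 6(c).

*The first return map to $J_0^*$ is a gap map.* Let $a,b,s,t$ now refer to $J_0^*$. Its first return map $F$ has branches $L$ and $R$.

Suppose that $s<t$. At each inductive step, an iterate of $f$ is defined on $(s,t)$ and maps it onto $(s',t')$. So $(s,t)$ misses $C$. But $L\circ R$ maps some $(c,c+\delta)$ into $(s,t)$, contrary to Lemma 6(d).

Hence $t\le s$, and $F$ is injective. Glue $a$ to $b$, and send $c$ to the glued point. Then $F$ is an orientation-preserving gap map, defined off the glued point.

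*Its rotation number is irrational.* Suppose a monotone lift $\tilde F$ has rotation number $j/k$. Then $\tilde F^k-j$ has rotation number zero, so its orbits are monotone and bounded, and they converge. Every $F$-orbit then has finitely many accumulation points. But the $F$-orbit of a point of $X\cap J_0^*$ accumulates on the infinite set $P\cap J_0^*$. This contradiction shows that $f$ is a Cherry map. ∎

## 6. Case (III): the chaotic cases

Let $p\in J_0$ be periodic, with period $m$.

**Step 1. The preimages of $p$ accumulate on $c$.** Let $E$ be the closure of $\bigcup_nf^{-n}(p)$, and suppose $c\notin E$. As in (2), $x\in E$ if and only if $f(x)\in E$, for $x\neq c$. So both $W=(0,1)\setminus E$ and its complement are forward invariant.

By Lemma 8(c), the component $J=(a,b)$ of $c$ in $W$ is a trap with first return times $l,r$. The orbit of $a$ stays outside $W$, while $f^l(a)\in[a,b)$ by continuity. So $f^l(a)=a$, and likewise $f^r(b)=b$. Thus $J$ is a renormalization interval that does not contain $p$. This contradicts $J\supset J_0$.

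**Step 2. All small neighbourhoods of $c$ have the same orbit.** Let $Q$ be the component of $c$ in $(0,1)\setminus O(p)$, and put $U=O(Q)$.

For any $\varepsilon$, the component $J$ of $c$ in $O(B_\varepsilon)$ is a trap, and $O(J)=O(B_\varepsilon)$. By Step 1 this set contains $p$. So the orbit of $p$ enters $J$ and visits both halves. Hence $J\supset Q$.

It follows that $O(B_\varepsilon)\supset U$, with equality once $B_\varepsilon\subset Q$. By (4), $U$ is a finite union of open intervals. It contains $p$, and
$$O(V)\supset U\quad\text{for every open set $V$ that meets }K.\tag{6}$$

**Step 3. The set $\Lambda$.** Put $\Lambda=\overline{U\cap K}$. By (2) and Lemma 6(d), it is forward invariant and perfect, and it contains $P$. It also contains every periodic point of $U$, since gaps are wandering.

If there is no gap, then $\Lambda=\overline U$, which equals $A$ by Proposition 7.

If there is a gap, then $A=P\subset\Lambda$, and $\Lambda$ is a Cantor set by Lemma 6(e). The components of $U\setminus\Lambda=U\setminus K$ are wandering intervals.

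To obtain conclusion 3 or 4, it remains to show that $\Lambda$ is chaotic.

**Step 4. Transitivity.** By (6) and (2),
$$\text{the preimages in $\Lambda$ of any point of $U\cap K$ are dense in $\Lambda$.}\tag{7}$$
So if an open set $V$ meets $\Lambda$, the points of $\Lambda$ that visit $V$ form a relatively open dense set. Since $\Lambda$ is perfect and $C$ is countable, Baire's theorem gives $x\in\Lambda\cap X$ with $\omega(x)=\Lambda$.

**Step 5. Dense periodic points.** By Lemma 6(a), $f^m$ moves nearby points away from $p$ on both sides. So its local inverse $\phi$ maps a small closed interval $I\subset U$ around $p$ into itself, and $\phi^k(I)$ shrinks to $p$.

Let $V$ be an open set meeting $\Lambda$. By (7) there is $y\in V\cap U$, outside the orbit of $p$, with $f^j(y)=p$ for some $j$. By (6) there is $z\in\operatorname{int}I$ with $f^i(z)=y$ for some $i$. Note that $z\ne p$.

Let $\psi$ be the local inverse of $f^{i+j}$ that sends $p$ to $z$. For large $k$, the inverse branches
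$$g_0=\phi^k,\qquad g_1=\psi\circ\phi^k$$
map $I$ onto disjoint subintervals of $I$, and $f^i(g_1I)\subset V$. A fixed point of $g_1$ is a periodic point in $U$ whose orbit meets $V$. So periodic points are dense in $\Lambda$.

**Step 6. Positive entropy.** The maps $h_0=g_0\circ g_1$ and $h_1=g_1\circ g_0$ are inverse branches of the same iterate $f^N$. They have disjoint images, and by (2) they map $I\cap\Lambda=I\cap K$ into itself.

For a word $w\in\{0,1\}^n$, write $h_w=h_{w_n}\circ\dots\circ h_{w_1}$. On the compact set $\bigcap_n\bigcup_{|w|=n}h_w(I\cap\Lambda)$, the map $f^N$ is continuous and has the full two-shift as a factor. So the entropy of $f|_\Lambda$ is at least $(\log2)/N$.

**Step 7. A positive Lyapunov exponent.** A $C^2$ map may have neutral repelling orbits, so we must produce a hyperbolic one. Let $D$ be a Lipschitz constant for $\log h_0'$ and $\log h_1'$ on $I$.

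For $w\in\{0,1\}^n$ and $0\le k\le n$, put $I_k=h_{w_1\dots w_k}(I)$. The $2^k$ possible intervals $I_k$ are disjoint, so the average of $|I_k|$ over $w$ is at most $2^{-k}$. Hence some $w$ satisfies
$$\sum_{k<n}|I_k|+2^n|I_n|\le3 .$$
For this $w$, the function $\log h_w'$ oscillates by at most $3D$ on $I$, and the mean of $h_w'$ is at most $3\cdot2^{-n}/|I|$. If $n$ is large, then $h_w'<1$ on $I$.

The fixed point of $h_w$ is therefore a periodic point in $U\cap K$ with Lyapunov exponent $\chi>0$. Its preimages have the same exponent, and they are dense in $\Lambda$ by (7). Taking $\lambda=\chi/2$ shows that $\Lambda$ is chaotic. ∎

## 7. End of the proof of Theorem 1

*The four conclusions exclude one another.* A Cherry map has no periodic points near $c$, whereas in conclusions 2–4 periodic points accumulate on $c$. In conclusion 2 the set $\Lambda$ contains no periodic point, so it is not chaotic. Conclusions 3 and 4 differ in the topology of $\Lambda$.

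*The statement on $\alpha$-limit sets.* If there is a wandering interval, then $c\in\Lambda$ and $\alpha(c)\subset K\ne[0,1]$.

Suppose there is none, so that $\Lambda=A$. Given $\varepsilon$, let $J$ be the core of the component of $c$ in $O(B_\varepsilon)$. A generic orbit enters $J$, so $A\subset\overline{O(J)}$. Since $J$ is a core, all endpoints of the intervals in (4) lie on the critical orbits. Hence
$$A\subset O(B_\varepsilon)\cup\{f^n(c\pm):n\ge0\}.$$
So each $x\in A$ has a preimage in every $B_\varepsilon$, possibly $c$ itself.

Every open interval has an image containing some $B_\varepsilon$. The preimages of $x$ are therefore dense in $[0,1]$. As each $f^{-n}(x)$ is finite, $\alpha(x)=[0,1]$. ∎

## 8. Proof of Theorem 2

Recall that Section 2 allowed periodic attractors.

Let the points of an open interval $S$ converge under $g=f^n$ to an endpoint $p\in(0,1)$ of $S$. Let $T\subset(0,1)$ be the largest open interval containing $S$ on which $g$ is defined. Its endpoints lie in $C\cup\{0,1\}$.

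If $p$ is an endpoint of $T$, then $p\in C$. So an image of $S$ is a one-sided neighbourhood of $c$, and the attractor is essential.

Otherwise $g(p)=p$ and $g'(p)\le1$. Since $g$ has negative Schwarzian derivative, $(g')^{-1/2}$ is strictly convex on $T$. So $g'<1$ on a whole component of $T\setminus\{p\}$, say $(p,b)$. All points of $(p,b)$ converge to $p$, and $g(b-)<b$. Hence $b\ne1$, so $b\in C$. An image of $(p,b)$ is then a one-sided neighbourhood of $c$, and again the attractor is essential.

Under the hypothesis on the endpoints, all periodic attractors are thus essential. Since $c$ has two sides, there are at most two of them.

Let $H$ be a one-sided neighbourhood of $c$ attracted to one of them, and let $V$ be any open interval. If $V$ meets $K$, some image of $V$ meets $H$. If $V$ lies in a wandering gap, the same holds by Lemma 4. Otherwise some image of $V$ lies in a gap that an iterate maps into itself, and Lemma 5 applies. In every case $V$ meets the interior of the basin of a periodic attractor. ∎
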